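\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\Wh}{Wh}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\tikzset{over/.style={preaction={draw=white,line width=4pt}}}
\newcommand{\clasp}[2]{%
  \begin{scope}[shift={(#1,0)}]
    \draw (0,2)--(.45,2)--(.45,.1) arc (180:360:.25)--(.95,2)--(1.4,2);
    \draw[over] (0,.4)--(1.4,.4);
    \draw[over] (#2,.2)--(#2,.6);
  \end{scope}}
\newcommand{\posclasp}[1]{\clasp{#1}{.95}}
\newcommand{\negclasp}[1]{\clasp{#1}{.45}}
\newcommand{\knotclasp}[1]{\posclasp{#1}
  \begin{scope}[shift={(#1,0)}]
    \draw[fill=white] (.3,1) rectangle (1.1,1.6);
    \node at (.7,1.3) {$T$};
  \end{scope}}

\title{Band moves and smooth concordance to the Hopf link}
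\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cha, Kim, Ruberman and Strle answered a question of Jim Davis by finding
$2$-component links, with unknotted components and Alexander polynomial one,
that are not smoothly concordant to any locally knotted Hopf link. We give a
short proof of their theorem, and of the fact that such links fall into
infinitely many concordance classes. Our examples are one band move away from
connected sums of Whitehead doubles of the trefoil. By the slice-Bennequin
inequality, they do not even bound a smooth annulus in the $4$-ball.
\end{abstract}
\maketitle

\section{Introduction}

In the topological category, a trivial Alexander polynomial can determine a
concordance class. Freedman proved that knots with Alexander polynomial one
are topologically slice~\cite{FQ}, and J.~Davis proved the analogue for
$2$-component links, with the Hopf link in the role of the
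unknot~\cite{Davis}. Neither statement holds smoothly. Davis asked whether
the second can fail for a link whose components are smoothly slice.

Call a link a \emph{locally knotted Hopf link} if it is obtained from the Hopf
link, with either orientation, by taking the connected sum of each component
with a knot. Cha, Kim, Ruberman and Strle answered Davis' question in the
following strong form.

\begin{thm}[\cite{CKRS}]\label{T:main}
Some $2$-component link with unknotted components and Alexander polynomial one
is smoothly concordant to no locally knotted Hopf link.
\end{thm}

The proofs in~\cite{CKRS} take a branched cover of a hypothetical concordance,
or blow down one of its components. They therefore need a slicing obstruction
that is valid in a rational homology ball or a homotopy ball. This is so even
for the variant given there which uses quasipositivity. A further argument,
combining both constructions with a calculation of $d$-invariants, gives
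infinitely many concordance classes. C.~Davis and Ray~\cite{DR} later obtained
other examples by viewing links as satellite operators on concordance in
possibly exotic copies of $S^3\times I$, and iterating a Legendrian pattern.
Kim, Krcatovich and Park~\cite{KKP} treat the related problem for links with
nontrivial Alexander polynomial.

The proof given here stays in the standard $4$-ball, and uses only that the
Hopf link bounds an annulus there. We construct links $L(n)$, with unknotted
components and Alexander polynomial one, which a single band move turns into a
knot of slice genus~$n$. If $L(n)$ bounded an annulus, that knot would have
slice genus at most one. Taking $n=2$ proves Theorem~\ref{T:main}
(Section~\ref{S:examples}), and letting $n$ grow gives infinitely many
concordance classes (Section~\ref{S:infinite}).

By Davis' theorem, some input that distinguishes the two categories is
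unavoidable. Ours is Rudolph's slice-Bennequin inequality for
knots~\cite{Rudolph}. It was first deduced from work of Kronheimer and
Mrowka~\cite{KM}, and it also has a combinatorial
proof~\cite{Rasmussen,Shumakovitch}, so neither gauge theory nor Floer
homology is required.

Two ideas are borrowed. Keeping the Alexander polynomial trivial by infecting
the Hopf link along null-homologous curves comes from~\cite{CKRS}, although we
choose our own curves and make no claim about the particular links studied
there. Estimating the slice genus of a link by banding it to a knot is a
standard device; see \cite{Cimasoni,Livingston} for the passage from Bing
doubles to Whitehead doubles. Its use closest to ours is by Park and
Ray~\cite{PR}, who combine it with the slice-Bennequin inequality to find
topologically slice links, with knotted components, of large slice genus. The
contribution of this note is a choice of links for which these two ideas
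suffice.

\section{Band moves and slice genus}\label{S:genus}

Links and surfaces are oriented, and surfaces and concordances are smooth. For
a knot or link $L\subset S^3$, the \emph{slice genus} $g_4(L)$ is the least
genus of a compact \emph{connected} surface properly embedded in $B^4$ with
oriented boundary~$L$. Attaching a concordance to such a surface does not
change its genus, so $g_4$ is a concordance invariant.

\subsection*{Band moves}

\begin{lemma}\label{L:band}
If a knot $J$ is obtained from a $2$-component link $L$ by an oriented band
move, then $g_4(J)-1\le g_4(L)\le g_4(J)$.
\end{lemma}

\begin{proof}
The band move gives a pair of pants in $S^3\times I$ between $L$ and~$J$.
Gluing it along two circles to a connected surface bounded by $L$ raises the
genus by one. Gluing it along one circle to a surface bounded by $J$ preserves
the genus.
\end{proof}

\subsection*{Local knots}

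\begin{lemma}\label{L:local}
If $L$ has unknotted components and is concordant to a locally knotted Hopf
link $H'$, then $g_4(L)=0$.
\end{lemma}

\begin{proof}
The two knots tied into $H'$ are concordant to the components of $L$, so they
are slice. The Hopf link bounds an annulus, and the boundary connected sum of
this annulus with the two slice disks is an annulus in $B^4$ bounded by~$H'$.
Hence $g_4(L)=g_4(H')=0$.
\end{proof}

\subsection*{Sums of Whitehead doubles}

Let $T$ be the right-handed trefoil and $\Wh(T)$ its untwisted Whitehead
double with positive clasp. Write $J(n)$ for the connected sum of $n\ge1$
copies of $\Wh(T)$. The \emph{slice-Bennequin inequality}~\cite[\S3]{Rudolph}
says that if a knot $K$ is the closure of a braid with $b$ strands and
exponent sum $e$, then
\[
2g_4(K)-1\ \ge\ e-b .
\]
It has the following well-known consequence.

\begin{lemma}\label{L:double}
$g_4(J(n))=n$.
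\end{lemma}

\begin{proof}
The knot $\Wh(T)$ is the closure of a braid with $7$ strands and exponent
sum~$8$; the braid word is written out in the example following
\cite[Lemma~2]{Rudolph}. Juxtapose $n$ copies of this braid, with the last
strand of each serving as the first strand of the next. The result has $6n+1$
strands, exponent sum $8n$, and closure~$J(n)$. Thus $2g_4(J(n))-1\ge 2n-1$.
The opposite inequality holds because $\Wh(T)$ has a Seifert surface of genus
one.
\end{proof}

\section{The links $L(n)$ and proof of Theorem~\ref{T:main}}\label{S:examples}

Our tangles consist of two arcs in a box. The upper arc runs from the top left
corner to the top right, and the lower arc runs from the bottom right corner
to the bottom left. We write $AB$ for the tangles $A$ and $B$ joined side by
side.

A tangle $A$ has the two closures introduced by Conway~\cite{Conway}. Joining
the two top ends and the two bottom ends gives a $2$-component link~$N(A)$.
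Joining the two left ends and the two right ends gives a knot~$D(A)$. In the
projection sphere the outside of the box is a disk, and the closures use the
two crossingless ways of pairing the four ends in this disk. Both pairings
respect the orientations, so
\begin{equation}\label{E:band}
\text{$D(A)$ is obtained from $N(A)$ by one oriented band move.}
\end{equation}
The plane separating $A$ from $B$ meets $D(AB)$ in two points, and shows that
\begin{equation}\label{E:sum}
D(AB)=D(A)\mathbin{\#}D(B).
\end{equation}

We use the three tangles in Figure~\ref{F:tangles}. In $C$, the upper arc
sends down a finger that clasps the lower arc with two positive crossings.
Changing both crossings gives~$\Cb$. These are opposite full twists, and
$C\Cb$ is trivial by two Reidemeister~II moves. The auxiliary circle $\alpha$
surrounds the finger of~$C$. Tying the two strands through $\alpha$ into the
knot $T$, with framing zero, gives~$W$.

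\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
  \posclasp{0}
  \draw[gray] (1.2,1.3) arc (0:180:.5 and .15);
  \draw[over] (.45,1.3)--(.45,1.6);
  \draw[over] (.95,1.3)--(.95,1.6);
  \draw[over,gray] (.2,1.3) arc (180:360:.5 and .15);
  \node at (1.45,1.3) {$\alpha$};
  \negclasp{3}
  \knotclasp{6}
  \foreach \x in {0,3,6}{
    \draw[->] (\x+1.3,2)--(\x+1.5,2);
    \draw[->] (\x+.1,.4)--(\x-.1,.4);}
  \node at (.7,-.55) {$C$};
  \node at (3.7,-.55) {$\Cb$};
  \node at (6.7,-.55) {$W$};
\end{tikzpicture}
\caption{Two clasps and a knotted clasp}
\label{F:tangles}
\end{figure}

For $n\ge1$, define
\[
L(n)=N\bigl(W^n\,\Cb^{\,n-1}\bigr).
\]
The link $L(2)$ is drawn in Figure~\ref{F:link}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.95]
  \knotclasp{0}\knotclasp{1.4}\negclasp{2.8}
  \draw (4.2,2) arc (-90:90:.25)--(0,2.5) arc (90:270:.25);
  \draw (4.2,.4) arc (90:-90:.45)--(0,-.5) arc (270:90:.45);
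  \draw[->] (2.2,2.5)--(2,2.5);
  \draw[->] (2.7,-.5)--(2.9,-.5);
  \begin{scope}[shift={(6.4,0)}]
    \knotclasp{0}\knotclasp{1.4}\negclasp{2.8}
    \draw (0,2) .. controls (-.5,2) and (-.5,.4) .. (0,.4);
    \draw (4.2,2) .. controls (4.7,2) and (4.7,.4) .. (4.2,.4);
    \draw[->] (1.3,2)--(1.5,2);
  \end{scope}
\end{tikzpicture}
\caption{The two closures of $WW\Cb$: the link $L(2)$ and the knot
$\Wh(T)\mathbin{\#}\Wh(T)$}
\label{F:link}
\end{figure}

\subsection*{Components and Alexander polynomial}

\begin{proposition}\label{P:alex}
The link $L(n)$ has unknotted components and multivariable Alexander
polynomial one.
\end{proposition}

\begin{proof}
The lower component has no self-crossings. Once it is deleted, each finger of
the upper component is the edge of a band with a free end, and retracts along
that band. So both components are unknotted.

Replacing each $W$ by $C$ turns $L(n)$ into $N(C^n\Cb^{\,n-1})=N(C)$, which is
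the Hopf link~$H$. Let $\alpha_1,\dots,\alpha_n$ be the copies of $\alpha$ in
this diagram, let $\mu_i$ be a meridian of $\alpha_i$, and let $X$ be the
exterior of $H\cup\alpha_1\cup\dots\cup\alpha_n$. Let $E$ stand for the
exterior of either $H$ or~$L(n)$. Then $E$ is obtained from $X$ by gluing a
piece $P_i$ to the torus around each~$\alpha_i$. For $H$, the piece is a solid
torus with meridian~$\mu_i$. For $L(n)$, by the usual description of a
satellite, it is the exterior of $T$, with its zero-framed longitude glued
to~$\mu_i$.

In both cases $H_1(\partial P_i)\to H_1(P_i)$ is onto, with kernel generated
by~$\mu_i$. Mayer--Vietoris gives
$H_1(E)=H_1(X)/\langle\mu_1,\dots,\mu_n\rangle$, so the two universal abelian
covers $\widetilde E$ restrict to the same cover $\widetilde X$ of~$X$. Each
$\alpha_i$ has linking number zero with both components of $H$, so its
longitude also vanishes in this quotient. Hence $H_1(P_i)\to H_1(E)$ is zero,
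and the preimage of $P_i$ in $\widetilde E$ consists of disjoint copies
of~$P_i$. Mayer--Vietoris now gives, in both cases,
\[
H_1(\widetilde E)=H_1(\widetilde X)\big/
\langle\text{all lifts of }\mu_1,\dots,\mu_n\rangle .
\]
For $H$ this group is zero, since $\widetilde E=\R^2\times I$. It is therefore
zero for $L(n)$ too. The Alexander polynomial is its order as a
$\Z[x^{\pm1},y^{\pm1}]$-module, and so equals one.
\end{proof}

\subsection*{Slice genus of $L(n)$}

\begin{proposition}\label{P:genus}
$n-1\le g_4(L(n))\le n$.
\end{proposition}

\begin{proof}
The knots $D(C)$ and $D(\Cb)$ have two-crossing diagrams, so they are trivial.
The link $D(C)\cup\alpha$ is the Whitehead link in its standard diagram: in
the solid torus complementary to $\alpha$, the knot $D(C)$ is the untwisted
doubling pattern with positive clasp. Thus $D(W)=\Wh(T)$, by the definition of
the Whitehead double. By~\eqref{E:sum}, $D(W^n\Cb^{\,n-1})=J(n)$.
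By~\eqref{E:band}, this knot is one oriented band move from~$L(n)$. Now apply
Lemmas~\ref{L:band} and~\ref{L:double}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take any $n\ge2$. By Proposition~\ref{P:alex}, $L(n)$ has unknotted components
and Alexander polynomial one. By Proposition~\ref{P:genus}, $g_4(L(n))\ge1$.
So Lemma~\ref{L:local} rules out a concordance to any locally knotted Hopf
link.
\end{proof}

\section{An infinite family of concordance classes}\label{S:infinite}

The same estimate separates the examples from one another. This recovers the
existence of infinitely many classes, first proved in
\cite[Theorem~4.1]{CKRS}.

\begin{theorem}\label{T:infinite}
The links $L(2),L(4),L(6),\dots$ all have the properties in
Theorem~\ref{T:main}, and no two of them are smoothly concordant.
\end{theorem}

\begin{proof}
The first assertion was just proved. By Proposition~\ref{P:genus}, the
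concordance invariant $g_4(L(2k))$ lies in $\{2k-1,2k\}$, and these sets are
disjoint for distinct~$k$.
\end{proof}

\end{document}
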